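\documentclass[pre,aps,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Ensemble inequivalence in the Blume-Emery-Griffiths model at all negative biquadratic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For negative biquadratic coupling $K$, the microcanonical phase diagram of the infinite-range Blume-Emery-Griffiths model is known from Landau expansions and from numerical maximization at selected couplings. Here we derive it analytically for every $K<0$. We prove that the fourth order critical point is globally stable, that for $-1<K<0$ there is exactly one first order line, and that there is at most one critical end point. The terminal point of the first order line is obtained in parametric form. With one exception, $K=2e^{-3/2}-1/2$, it is strictly colder than its canonical counterpart and adjoins states of negative specific heat. The two-sublattice model is shown to have the same phase diagram for $K\ge-1$. For $K<-1$ we determine its paramagnetic phase and the nature of its multicritical point in both ensembles, and find that inequivalence returns for $-3<K<-1$.
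\end{abstract}

\maketitle

\section{Introduction}

When interactions decay slowly with distance, the energy is not additive and the entropy can fail to be concave. An isolated system may then have a negative specific heat or a discontinuous temperature, and its phase diagram differs from that of the same system in a heat bath~\cite{Campa}. The local forms of this inequivalence have been classified by singularity theory and Landau theory~\cite{Bouchet,Cohen}. A local analysis cannot decide which of them occur in a given model, since a distant maximum of the entropy may preempt any locally stable state. This global question is usually left to numerics.

The standard example is the Blume-Emery-Griffiths (BEG) model~\cite{BEG} with infinite-range couplings,
\be
H=\Delta\sum_{i=1}^N S_i^2-\frac1{2N}\Big(\sum_{i=1}^N S_i\Big)^2-\frac K{2N}\Big(\sum_{i=1}^N S_i^2\Big)^2,\qquad S_i\in\{-1,0,1\}.
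\label{H}
\ee
In the canonical ensemble its tricritical point turns into a fourth order point at $K\approx-0.1838$. Below this value it is replaced by a critical end point and a critical point inside the ordered phase~\cite{Krinsky,Hoston,Prasad}. Hoston and Berker~\cite{Hoston} allowed for two sublattices and found, at large negative $K$, antiquadrupolar and ferrimagnetic phases with bicritical and tetracritical points.

The microcanonical diagram was studied for $K=0$ in Refs.~\cite{Barre,Ellis} and for $K>0$ in Ref.~\cite{Hov}. For $K<0$, Prasad, Campa, Mukamel and Ruffo~\cite{Prasad} found two locally stable fourth order points. They selected one by numerical maximization and computed the diagram at $K=-0.4$. Mukherjee, Sadhu and Sumedha~\cite{Mukherjee} added a magnetic field, followed the critical points numerically over the range of $K$, and reported that the ensembles become equivalent for $K\le-1$. The microcanonical analysis of the two-sublattice model was proposed as an open problem in Ref.~\cite{Prasad}.

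In this paper we solve the global maximization problem for all $K<0$, at zero magnetic field and positive temperature. We prove the following statements.

(i) For $-1<K<0$ there is exactly one first order line, with no triple point. It ends at a tricritical point for $K>K^*\approx-0.0826$, at a fourth order point for $K=K^*$, and at a critical point in the ordered phase for $K<K^*$. In the last case there is exactly one critical end point. The terminal point is given by Eq.~(\ref{terminal}), and its entropy per spin exceeds $\ln2$.

(ii) The ensembles are equivalent for all $\Delta$ if and only if $K\le-1$. For $-1<K<0$ the terminal point is strictly colder than the canonical one and adjoins states of negative specific heat, unless $K=2e^{-3/2}-1/2$. At that coupling the two tricritical points coincide.

(iii) For $-1\le K<0$ the two-sublattice model has the same equilibrium states as (\ref{H}). For $K<-1$ its paramagnetic phase is bounded by two critical lines, common to both ensembles. In both they meet at a bicritical point if $K>-3$ and at a tetracritical point if $K<-3$. The ensembles are inequivalent for $-3<K<-1$.

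The topologies in (i) and the threshold in (ii) are those observed in Refs.~\cite{Prasad,Mukherjee}. Here they are established at every coupling, and any further transition is excluded. The only numerical input is a short table of values of elementary functions.

Section~\ref{can} contains the canonical facts that we need. In Sec.~\ref{mic} we find all states that can terminate a microcanonical first order line, and in Sec.~\ref{diag} we deduce the phase diagram. Section~\ref{sub} treats the two-sublattice model, and Sec.~\ref{con} concludes.

\section{Canonical phase diagram}
\label{can}

Let $\kappa=-K>0$, $m=\sum S_i/N$ and $q=\sum S_i^2/N$. By symmetry we take $m\ge0$, and we write $m/q=t=\tanh x$. For large $N$ the energy and entropy per spin are
\be
\epsilon(m,q)=\Delta q+\tfrac12(\kappa q^2-m^2),\qquad \tilde s(m,q)=h(q)+q\sigma,\qquad \sigma=\ln2-I(t),
\ee
where $h(q)=-q\ln q-(1-q)\ln(1-q)$ and
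\be
I(t)=xt-L=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)},\qquad L=\ln\cosh x .
\ee

Both ensembles will be described by the same functions of $x$. We put $w=x^2$ and denote derivatives by subscripts:
\be
y=x\coth x,\quad c=y(1-t^2),\quad b=\frac{\sinh2x-2x}{2x^3},\quad r=\frac1{yb},\quad \Omega=r-\sigma,\quad \theta=\frac{2\sinh^2x}{x^2}\,\frac{b_w}{b^3}.
\ee
These are analytic in $w$, and hence in $I$, also at $x=0$, where $y=c=1$, $r=3/2$ and $\theta=9/10$. With a prime for $d/dI$, the relation $I_x=ct$ gives
\be
(t^2)'=\frac2y,\quad y'=\frac yr,\quad L'=\frac1c,\quad \frac{b'}b=\frac\theta{r^2},\quad \Omega'=r'+1=-\frac\theta r,\quad (c-\sigma)'=-\frac{y-1}{xt}.
\label{der}
\ee
Thus $r$, $\Omega$ and $c-\sigma$ decrease to zero as $x$ grows. The expansion $(y-1)/w=\sum_{j\ge1}2/(w+j^2\pi^2)$ shows that $1/3-w/45\le(y-1)/w\le1/3$. From $1/c=1+wb$ and $xt=y-c$ we obtain
\be
\frac rc=r+y-c,\qquad r-c=\frac{y-1}{wb}\le\frac12,\qquad n\equiv\frac{2r}c=3+\frac{2wb_w}b=\frac{2(y-c)}{1-c}\ge2y .
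\label{id}
\ee
The function $n$ increases with $x$, being the mean exponent of the positive power series of $\sinh2x-2x$.

We also need to control $\theta$. Logarithmic differentiation gives
\be
\theta'=-\frac{\chi\theta^2}{r^2},\qquad \chi=3-\frac b{b_w}\Big(\frac{b_{ww}}{b_w}+\frac{y-1}w\Big).
\ee
Write $b=\sum_j b_jw^j$, with $b_j=4^{j+1}/(2j+3)!$. The ratios $R_j=(j+1)b_{j+1}/b_j=2(j+1)/[(j+2)(2j+5)]$ decrease from $1/5$ and satisfy $R_{j+1}\ge4/21-j/42$. Since $b_w/b$ is the average of $R_j$ with weights $b_jw^j$, it decreases with $w$, so that $b_{ww}/b_w\le b_w/b\le1/5$. Similarly $b_{ww}/b_w$ is an average of $R_{j+1}$ in which the mean of $j$ is $wb_{ww}/b_w\le w/5$. Hence $b_{ww}/b_w\ge4/21-w/210$.

By (\ref{id}), the inequality $(y-1)/w\le2b_w/b$ is equivalent to $y(1+c)\ge2$. This known inequality of Wilker type holds because $x\sinh x\cosh x+x^2-2\sinh^2x$ has nonnegative Taylor coefficients. Collecting these bounds,
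\be
0\le\chi\le\min\Big\{3,\ \frac8{21}+\frac{17w}{126}\Big\}.
\label{chi}
\ee
In particular $\theta$ decreases. By monotonicity, the values in Table~\ref{tab} bound these functions on whole intervals.

\begin{table}[h]
\caption{Rounded values of the auxiliary functions. The last four columns are used in Sec.~\ref{mic}; $v_i$ and $\delta_i$ are chosen constants. Every comparison made with this table holds by a margin larger than the rounding error.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$x_i$&$y$&$c$&$r$&$\sigma$&$\theta$&$v_i$&$\delta_i$&$Z_i$&$B(x_i)$\\ \hline
0&1&1&1.5&0.6931&0.9&0.28&0.375&0.007&0.2392\\
0.4&1.0528&0.9008&1.3800&0.6191&0.8889&0.29&0.404&0.005&0.2554\\
0.7&1.1582&0.7352&1.1745&0.4974&0.8649&0.32&0.45&0.028&0.2886\\
1&1.3130&0.5514&0.9363&0.3653&0.8260&0.36&0.55&0.017&0.3396\\
1.5&1.6572&0.2995&0.5804&0.1909&0.7260&0.45&0.75&0.153&0.4673\\
2&2.0746&0.1466&0.3311&0.0901&0.5892&0.60&1&0.661&0.6693\\
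2.5&2.5339&0.0674&0.1782&0.0402&0.4375&&&&
\end{tabular}
\end{ruledtabular}
\end{table}

Canonical states minimize $f(q)=\min_m(\epsilon-T\tilde s)$, with $T=1/\beta$. For $\beta q>1$ the minimum over $m$ lies at $y(x)=\beta q$. For $\beta q\le1$ it lies at $m=0$, and there we put $y=\beta q$ and $L=0$. Then $f$ is continuously differentiable and
\be
f_{qq}=\kappa-\varphi(y)+\frac1{\beta-y},\qquad \varphi=L_y-\frac1y .
\label{fqq}
\ee
For $y>1$, Eqs.~(\ref{der}) and (\ref{id}) give $yL_y=r/c=L+\Omega+\ln2$. Therefore
\be
L_{yy}=-\frac\theta{y^2},\qquad \varphi_y=\frac{1-\theta}{y^2}>0,
\label{phi}
\ee
and $\varphi$ rises from $1/2$ at $y=1^+$ to $1$ at infinity. The critical line is $q=T$, and the canonical tricritical point lies on it at $\kappa=1/2-1/(\beta-1)$.

Since $\varphi<1$, the function $f$ is strictly convex if $T\ge1/2$, and at all temperatures if $\kappa\ge1$. For $\kappa\ge1$ the canonical state is therefore unique and continuous in $T$. Its energy covers the whole range between zero and infinite temperature, and it is the only maximizer of the entropy at that energy. The ensembles are thus equivalent for $K\le-1$. In the next two sections $0<\kappa<1$.

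\section{Microcanonical analysis}
\label{mic}

We use the classical principle of minimum energy at fixed entropy. Its advantage here is that the constraint contains neither $\Delta$ nor $\kappa$. For $0<s<\ln3$ let $[q_-,q_+]$ be the interval on which $\tilde s(0,q)\ge s$, and define
\be
U(q)=\max\{m^2/2:\ \tilde s(m,q)\ge s\},\qquad G(q)=\frac\kappa2q^2-U(q),\qquad e(s)=\min_q\,[G(q)+\Delta q].
\ee
Where $h(q)\ge s$ one has $m=q$, and we call $q$ \emph{saturated}. Such points exist only for $s\le\ln2$ and form an interval centered at $1/2$. Elsewhere $x$ is fixed by $\sigma=[s-h(q)]/q$.

Because $1-t^2=o(\sigma)$ as $\sigma\to0$, the function $G$ is differentiable at every saturated point, with second derivative $\kappa-1<0$ on at least one side. A saturated point is thus never a minimizer. It follows that the continuous function $e(s)$ is strictly increasing. Its inverse is the microcanonical entropy at positive temperature, and the two variational problems have the same solutions. A ferromagnetic state has temperature $T=G_s=q/y$.

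At unsaturated points we use the variables
\be
u=\frac q{1-q}=e^{-\Lambda},\qquad p=1+u,\qquad \lambda=\Lambda+\sigma,\qquad \rho=\frac\lambda r=1+\delta .
\ee
Then $\Lambda=\Omega+r\delta$, so that $(x,\delta)$ can serve as coordinates. Let a dot denote $q\,d/dq$ at fixed $s$. One finds $\dot I=\lambda$, $\dot p=pu$, $\dot\lambda=-p-\lambda$ and $\dot\rho=\rho\delta-(p-\theta\rho^2)/r$. Differentiating $U=q^2t^2/2$ three times gives
\begin{align}
U_q&=q\Big(t^2+\frac\lambda y\Big),\qquad \Phi\equiv U_{qq}=t^2+\frac{2\lambda-p-\lambda\rho}y=1-\frac{p+r\delta^2-(r-c)}y,\label{Phi}\\
Z&\equiv y\dot\Phi=3p\rho-p(p+1)-\theta\rho^3=(1-\theta)\rho^3-u^2+3u\delta-3\delta^2-\delta^3 .\label{Z}
\end{align}
Note that $\Phi<1$ by (\ref{id}), and that $U_q$ is continuous at the ends of the saturated interval.

We call an unsaturated state with $q<q_+$ \emph{marginal} if $\Phi(q)\ge0$ and if, for $\kappa=\Phi(q)$, the graph of $G$ lies nowhere below its tangent at $q$. This is a global condition. By Taylor expansion it requires $Z=0$ if $q>q_-$, and $Z\le0$ if $q=q_-$. We will show that all marginal states lie on one curve, which meets each isentrope at most once.

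To construct the curve, fix $x$ and consider the region $\lambda>0$, $u>2\delta$. It is an interval $-1<\delta<\delta_m(x)$ with $\delta_m>0$. Put $v=(u-2\delta)/\rho$, so that $\rho=(p+1)/(2+v)$. At a zero of $Z$ one has $\theta\rho^2=p(1-v)$, that is,
\be
3v^2+v^3=4-\theta\,(4+u^2/p).
\label{v}
\ee
At such a zero $\partial Z/\partial\delta=3pv+ru(2u-3\delta)>0$, so the interval contains at most one.

We next locate this zero. At $\delta=0$ one has $Z=1-\theta-e^{-2\Omega}$, and this is negative. On $[0,1]$, $[1,1.5]$, $[1.5,2]$ and $[2,2.5]$ it suffices to take $\theta$ at the right end and $\Omega$ at the left end in Table~\ref{tab}. For $x\ge2.5$, Eq.~(\ref{id}) gives $\theta/r=n(n-3)y/(2w)\ge2y-3>2$, so that $1-e^{-2\Omega}<2r<\theta$.

For $\delta\ge0$ we have $u\le e^{-\Omega}<1$. Let $\mathcal I_i=[x_i,x_{i+1}]$ for $x_i<2$, and $\mathcal I_i=[2,\infty)$ for $x_i=2$. Taking $\theta$ at the left end and $\Omega$ at the right end, the right side of (\ref{v}) exceeds
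\be
0.26,\quad0.29,\quad0.36,\quad0.46,\quad0.84,\quad1.34
\label{list}
\ee
on these six intervals. At $\delta=\delta_m$, $Z$ equals this right side times $p(p+1)/8$ and is positive. There is therefore exactly one zero $\delta(x)$. It is positive and analytic in $w$, and by (\ref{v}) and (\ref{list}) it has $v>v_i$ on $\mathcal I_i$.

Differentiating (\ref{Z}) along the isentrope and using $\theta\rho^2=p(1-v)$, we find at this zero
\be
-\frac r{p^2}\dot Z=3v^2+\frac{r(u^2+3\rho^2v^2)}{2p}-\chi(1-v)^2 .
\ee
The six numbers $3v_i^2/(1-v_i)^2$ exceed $0.45$, $0.50$, $0.66$, $0.94$, $2$ and $6$. By (\ref{chi}), $\chi$ is at most $0.41$, $0.45$, $0.52$, $0.69$, $0.93$ and $3$ on the same intervals. Hence $\dot Z<0$.

Let $\Gamma$ be the curve formed by
\be
\Gamma_0=\{x=0,\ -1<\delta\le\delta(0)\},\qquad \Gamma_1=\{x\ge0,\ \delta=\delta(x)\}.
\ee
At $x=0$ the variable $\lambda$ equals $\ell=\ln[2(1-q)/q]$. The two pieces join at the smallest positive root of
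\be
\tfrac4{15}\ell^3-2p\ell+p(p+1)=0,\qquad p=1+2e^{-\ell},
\label{fourth}
\ee
which is $\ell^*\approx1.5760$. There the entropy is $s^*\approx0.807$ and $\Phi=\kappa^*\approx0.0826$.

Along $\Gamma_0$ the entropy falls from $\ln3$ to $s^*$. Since $\dot Z\ne0$, the piece $\Gamma_1$ is transverse to the isentropes, so $s$ is strictly monotonic on it. As $x\to\infty$ one has $q\to1/2$, $s\to\ln2$ and $\Phi\to1$. Thus $\Gamma$ meets each isentrope with $\ln2<s<\ln3$ at exactly one point $q^\circ(s)$, and meets no other isentrope.

Write $\kappa^\circ(s)$ for the value of $\Phi$ at that point. At fixed $x$, on $\Gamma$, we have $\partial\Phi/\partial\delta=r(u-2\delta)/y>0$ and $\partial s/\partial\delta<0$. Their ratio is $d\kappa^\circ/ds$. This is evident on $\Gamma_0$, and it holds on $\Gamma_1$ because $Z=0$ makes the gradients of $\Phi$ and $s$ parallel. Hence $\kappa^\circ$ decreases strictly, from $1$ at $s=\ln2$ to $-3$ at $s=\ln3$.

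It remains to exclude marginal states off $\Gamma$. They would have $\lambda\le0$ or $u\le2\delta$. We compare such a state with its mirror state, with density $1-q$ and with $\sigma$ replaced by $u\sigma$. The mirror state has the same entropy and exists if $u\sigma\le\ln2$.

The function $Q(\sigma)=(1-t^2)/2$ satisfies $Q(0)=0$, $Q_\sigma=1/y$ and $Q_{\sigma\sigma\sigma}=-b'<0$. It therefore lies below its quadratic Hermite interpolant with nodes $0,\sigma,\sigma$:
\be
Q(u\sigma)\le uQ(\sigma)-u(1-u)\big[\sigma/y-Q(\sigma)\big].
\ee
We insert this in $G=q^2Q-(1-\kappa)q^2/2$ and use (\ref{Phi}) with $\kappa=\Phi$. The result is
\be
G(1-q)-G(q)-(1-2q)G_q(q)\le-\frac{(1-2q)^2}{2y}M,\qquad M=r\delta^2+Y(\Lambda)-(r-c),
\ee
where
\be
Y(\Lambda)=1+\Lambda+e^{-\Lambda}-\Lambda\coth\frac\Lambda2=2e^{-\Lambda/2}\Big[\cosh\frac\Lambda2-\frac{\Lambda/2}{\sinh(\Lambda/2)}\Big]\ge0 .
\ee
In both cases to be excluded $q\neq1/2$, so a state that has a mirror state and $M>0$ is not marginal.

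Suppose first that $\lambda\le0$. If $u\sigma\le\ln2$, then $\delta\le-1$ gives $M\ge c>0$. Otherwise $p>\ln2/\sigma>x$, because $x\sigma\le x(1+2x)e^{-2x}<1/2$. Then $y\Phi\le xt-p<0$, and again the state is not marginal.

Suppose now that $u\le2\delta$ and $Z\le0$. Here $\Lambda>0$, so the mirror state exists. We claim that $\delta>\delta_i$ for $x\in\mathcal I_i$. Let $u_i$, $\theta_i$ and $Z_i$ be the values at $(x_i,\delta_i)$; the table gives $u_i<\delta_i$ and $Z_i>0$. If $\delta\le\delta_i$, then $u_i\le u\le2\delta_i$. At fixed $u$, the ratio $Z/\rho^3$ decreases with $\theta$, and also with $\delta$ as long as $2\delta\ge u$. Hence the polynomial (\ref{Z}) is nonpositive at $(u,\delta_i,\theta_i)$. But as a function of $u$ it is a concave parabola with vertex at $3\delta_i/2$, so on $[u_i,2\delta_i]$ it is at least $Z_i>0$. This proves the claim.

For $x\ge2$ we now have $\delta>1$, and thus $M>0$. For smaller $x$ we need bounds on $Y$. From $y_x\le t$ and $y_{xx}=2(y-1)/\sinh^2x\le2/3$, applied at the argument $\Lambda/2$, we see that $Y$ increases for $\Lambda>0$ and that $Y_{\Lambda\Lambda}\ge e^{-\Lambda}-1/3$. If $\Lambda\ge\ln4$, then $r\delta^2=(\Lambda-\Omega)^2/r>0.22$ and $Y>0.32$, so $M>0$ by (\ref{id}). If $0<\Lambda\le\ln4$, Taylor's formula at $\ln3$ gives
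\be
Y\ge\tfrac43-\ln3+\big(\tfrac32\ln3-\tfrac43\big)(\Lambda-\ln3)-\tfrac1{18}\ln^3\tfrac43\ \ge\ 0.315\Lambda-0.113 .
\ee
Consequently
\be
\frac Mr\ge\delta^2+0.315\,\delta-B(x),\qquad B(x)=0.685\Big(1-\frac2n\Big)+\frac{0.113-0.315(c-\sigma)}r .
\ee
Both terms of $B$ are positive and increasing. The first five values of $\delta_i^2+0.315\delta_i$ exceed $0.258$, $0.290$, $0.344$, $0.475$ and $0.798$, and each of these is larger than $B(x_{i+1})$. Hence $M>0$ in all cases, and \emph{every marginal state lies on $\Gamma$}.

\section{Microcanonical phase diagram for all negative $K$}
\label{diag}

A first order transition at entropy $s$ is a pair $q_1<q_2$ of minimizers of $G+\Delta q$ for the same $\Delta$. We first note that $q_2<q_+$. For $s\le\ln2$ this holds because $G_q\to+\infty$ at $q_+=1$. For $s>\ln2$, a minimizer at $q_+$ is a paramagnet with $\ell<0$ and temperature $(\Delta+\kappa q_+)/\ell\ge q_+>2/3$. By Sec.~\ref{can} it is the unique canonical state at that temperature, so it coexists with no other. The denser phase is therefore always ferromagnetic.

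If $[q_1,q_2]$ meets the saturated interval, it contains $q=1/2$ in its interior. Otherwise let $\bar\kappa=\Phi(\bar q)$ be the maximum of $\Phi$ on $[q_1,q_2]$. We must have $\bar\kappa>\kappa$. Indeed, if not, $G+\Delta q$ would be constant there, and a whole arc of the isentrope would be marginal.

Now raise the coupling from $\kappa$ to $\bar\kappa$. Then $G$ becomes convex on $[q_1,q_2]$. Its graph still lies above its tangent at $q_2$, and above that at $q_1$ if $q_1>q_-$. It therefore lies everywhere above its tangent at $\bar q$. So $\bar q$ is marginal, which gives $\bar q=q^\circ(s)$ and $\kappa<\kappa^\circ(s)$. Also $\bar q\ne q_2$, since $\Phi(q_2)\le\kappa$.

Set $q^\circ=1/2$ and $\kappa^\circ=1$ for $s\le\ln2$. We have shown that every coexisting pair satisfies $q_1\le q^\circ<q_2$. Three minimizers at one $\Delta$, or pairs at two values of $\Delta$, would produce two such intervals with disjoint interiors, which is impossible. Conversely, if $\kappa<\kappa^\circ(s)$ then $G$ is not convex and a pair exists.

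Define $s_c>\ln2$ by $\kappa^\circ(s_c)=\kappa$. There is thus exactly one first order transition, at $\Delta=\Delta_1(s)$, for each $s<s_c$, and none for $s\ge s_c$. By uniqueness and compactness the line $\Delta_1(s)$ is continuous. It starts from $(1-\kappa)/2$ at $s=0$, and its two phases merge at $q^\circ(s_c)$. This terminal point is the point of $\Gamma$ at which
\be
K=\frac{p+r\delta^2-(r-c)}y-1,\qquad T=\frac qy,\qquad \Delta=T(p+\lambda\delta).
\label{terminal}
\ee
Any other ferromagnetic minimizer has $G_{qq}>0$, since it would otherwise be marginal. The ordered phase therefore has no further singularity.

For $\kappa<\kappa^*$ the terminal point has $x=0$ and $Z<0$. The energy grows as $(q-q_-)^3\propto m^6$, and the point is tricritical. For $\kappa=\kappa^*$ one has $Z=0$ and $\dot Z<0$, so the energy grows as $m^8$ from a unique global minimum. By (\ref{fourth}) this fourth order point lies at
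\be
K^*\approx-0.0826,\qquad T^*\approx0.2926,\qquad \Delta^*\approx0.4370,\qquad \epsilon^*\approx0.1314,
\ee
which refines the values of Ref.~\cite{Prasad}. The second candidate of that work is another root of (\ref{fourth}). It is not on $\Gamma$ and is therefore preempted.

For $\kappa>\kappa^*$ the terminal point has $x>0$ and is an ordinary critical point between two ferromagnets. For example, $x\approx3.129$ gives $K\approx-0.400$, $T\approx0.1540$ and $\Delta\approx0.2987$, in agreement with Ref.~\cite{Prasad}.

We turn to the critical line. Its part $T\ge1/2$ is stable by Sec.~\ref{can}. For $T<2/3$ it is given by $q_-=T=1/\beta$ and $\Delta=T(\ell-\kappa)$, with $\ell=\ln(2\beta-2)$. Label the other states of the same isentrope by $z=\beta q=1+\eta$, and put
\be
\gamma=\ln\frac{\beta-1}{\beta-z},\qquad g=\frac\gamma{1-e^{-\gamma}}=\frac{(\beta-1)\gamma}\eta .
\ee
For an unsaturated state the entropy constraint reads
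\be
zI=\ell\eta-z\ln z+\eta(g-\gamma).
\label{constr}
\ee
The critical paramagnet is an equilibrium state exactly when $G$ lies above its tangent at $q_-$, that is, when
\be
\kappa\ge\kappa_e(s)\equiv\max_z\frac{z^2t^2-2\ell\eta}{\eta^2}.
\label{ke}
\ee
At $z=1$ the quotient is understood as $\Phi(q_-)$. For $\kappa<\kappa_e$ the first order transition involves the paramagnet, and for $\kappa>\kappa_e$ it does not.

For $s\ge s^*$ we have $q^\circ=q_-$, and (\ref{ke}) is equivalent to $\kappa\ge\kappa^\circ(s)$. Let $s<s^*$ and $\kappa_e>0$; note that $\kappa_e<1$ because $\Phi<1$. The maximum is not attained at $z=1$, since that state would then be marginal. A maximizer thus coexists with the paramagnet at $\kappa=\kappa_e$, so it is unique, interior and unsaturated. Hence $\kappa_e$ is continuously differentiable, and (\ref{constr}) gives
\be
\frac{d\kappa_e}{d\ell}=\frac2\eta\Big(\frac{gz}y-1\Big).
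\ee

We show that this derivative never vanishes. Stationarity in $z$ reads $\ell\eta(1+y/z)=zI+L+\eta(\ln z+\gamma)$. If $y=gz$, eliminating $\ell$ by (\ref{constr}) turns this into $F=0$, where
\be
F=E(y)+(y+1)\ln z-\eta g-\eta e^{-2a},\qquad E=yI-L,\qquad a=\ln\frac{\sinh(\gamma/2)}{\gamma/2}\ge0 .
\ee
Here we used $g(g-\gamma)=e^{-2a}$. From $E_y=I+r-L_y$ and (\ref{phi}) one obtains $E_{yy}=-\theta(y-1)/y^2$. Thus $E_y$ decreases from $0$ to $\ln2-1$. The function $P(y)=E+(y+1)\ln y-2(y-1)$ vanishes with its derivative at $y=1$ and satisfies $P_{yy}=(y-1)\varphi_y$, so it is positive for $y>1$.

If $z\ge5/2$, we use $F\ge E(gz)+(gz+1)\ln z-\eta(g+1)$. The right side equals $P(z)>0$ at $g=1$. It increases with $g$, because $\ln z-1+1/z>1-\ln2$. So $F>0$.

If $z\le5/2$, we use $\beta>3.4$, which follows from $\ell>\ell^*$. It gives $1-e^{-\gamma}\le5/8$ and hence $y<4$, as well as $y=g+(\beta-1)\gamma\ge1+2.9\gamma$. With $\ln g=\gamma/2-a$ we can rearrange $F$ as
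\be
F=P(y)-(y-1)A+(e^{-2a}-1+2a),\qquad A=\frac\gamma2\coth\frac\gamma2-1-a .
\ee
The last bracket in $F$ is nonnegative. Writing $\xi_j=(\gamma/2\pi j)^2$, we have $A=\sum_{j\ge1}[2\xi_j/(1+\xi_j)-\ln(1+\xi_j)]\le\sum_j\xi_j=\gamma^2/24$. Table~\ref{tab} gives $\varphi_y>1/30$ for $1<y\le4$. Hence $F\ge(y-1)^3(1/180-1/201)>0$.

So $\kappa_e$ is strictly monotonic on any subinterval of $(0,s^*)$ on which it is positive. It is continuous and equals $\kappa^*$ at $s^*$, while just below $s^*$ it is at least $\Phi(q_-)>\kappa^*$. It therefore increases throughout as $s$ decreases from $s^*$ to $0$. The trial value $q=1/2$ shows that its limit is $1$.

For $\kappa\le\kappa^*$ the critical line thus survives exactly down to the terminal point, and the whole first order line separates the paramagnet from the ferromagnet. For $\kappa^*<\kappa<1$ there is exactly one critical end point, at $\kappa_e(s_e)=\kappa$. Two phases coexist there, so $s_e<s_c$, and for $s_e<s<s_c$ the first order line separates two ferromagnets. This proves statement (i).

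We finally compare the ensembles. For a ferromagnetic equilibrium state, Eqs.~(\ref{fqq}) and (\ref{Phi}), together with $G_{ss}=b$ and $G_{sq}=-\delta/y$, give
\be
f_{qq}=\kappa-\Phi-\frac{r\delta^2}y,\qquad \frac{dT}{ds}\bigg|_\Delta=b\Big[1-\frac{r\delta^2}{y(\kappa-\Phi)}\Big].
\ee
At the terminal point $\kappa=\Phi$. If $\delta\ne0$ there, the neighboring ferromagnetic states have negative specific heat. Moreover $f_{qq}<0$, so canonical first order transitions persist to strictly higher temperatures. This ordering is hard to resolve numerically: at $K=-0.7$ the two temperatures tabulated in Ref.~\cite{Mukherjee} differ by about $2\times10^{-8}$, in the opposite sense.

Since $\delta(x)>0$, the only point of $\Gamma$ with $\delta=0$ is $x=0$, $\ell=3/2$. It corresponds to
\be
K=2e^{-3/2}-\tfrac12\approx-0.0537,\qquad \Delta=2e^{-3/2},\qquad \beta=1+\tfrac12e^{3/2},
\ee
and it satisfies the canonical tricritical condition as well. Even at this coupling the ensembles are inequivalent. The function $\Delta_1(s)$ runs from about $0.473$ to $0.446$, so the relation $(q_2-q_1)\,d\Delta_1/ds=T_1-T_2$ forces a temperature jump somewhere on the line. This completes statement (ii).

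\section{The two-sublattice model}
\label{sub}

The mean-field model of Ref.~\cite{Hoston} is realized by two equal sets of spins, $A$ and $B$, with each spin coupled to all spins of the other set. With $q_{A,B}=q\pm\nu$, the energy per spin is $\Delta q+(\kappa q_Aq_B-m_Am_B)/2$. The entropy is the average of the two sublattice entropies,
\be
s_2=\tilde s(0,q)-qI\Big(\frac\nu q\Big)-(1-q)I\Big(\frac\nu{1-q}\Big)-\frac{q_AI(t_A)+q_BI(t_B)}2 .
\ee
We may assume $m_A,m_B\ge0$, since aligning the signs lowers the energy at fixed entropy.

Define $\hat m^2=m_Am_B+\nu^2$, $\tau=t_At_B$ and $\zeta=1-\nu^2/q^2$, so that $1-\hat m^2/q^2=\zeta(1-\tau)$. The arithmetic-geometric mean inequality, applied to each term of the series for $I$, gives $[q_AI(t_A)+q_BI(t_B)]/2\ge q\sqrt\zeta\,I(\sqrt\tau)$. Furthermore $I(\hat m/q)\le I(\nu/q)+\sqrt\zeta\,I(\sqrt\tau)$. Indeed the two sides agree at $\tau=0$, and their $\tau$ derivatives are ordered because $dI/d(t^2)=y/2$ and $y\sqrt{1-t^2}=x/\sinh x$ decreases. The energy $\epsilon_2$ and the entropy $s_2$ therefore satisfy
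\be
\epsilon_2=\epsilon(\hat m,q)-\frac{\kappa-1}2\nu^2,\qquad s_2\le\tilde s(\hat m,q)-(1-q)I\Big(\frac\nu{1-q}\Big).
\label{red}
\ee

For $\kappa\le1$ and $\nu\ne0$, the uniform state $(\hat m,q)$ has larger entropy and no larger energy. For $\nu=0$ and $m_A\ne m_B$, averaging the magnetizations has the same effect. Hence the equilibrium states of both ensembles are uniform for $-1\le K<0$, and the preceding sections apply unchanged.

Let $\kappa>1$, and consider the paramagnet of density $q_0$ and temperature $T$, for which $\Delta+\kappa q_0=T\ell$. It is stable to second order in $m$ and $\nu$ only if
\be
T\ge\max\{q_0,\ \kappa q_0(1-q_0)\}.
\label{para}
\ee
The same holds at fixed $s<\ln3$, because the constraint is restored by a second order shift of $q$.

Condition (\ref{para}) is also sufficient for global stability. Consider
\be
\psi(m,q;q_0)=\tfrac12(q-q_0)^2-\tfrac12m^2+q_0\Big[q\ln\frac q{q_0}-q+q_0+qI\Big(\frac mq\Big)\Big].
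\ee
Its minimum over $m$ vanishes with its slope at $q=q_0$ and has second derivative $1-\varphi(q/q_0)>0$. So $\psi\ge0$, with equality only at $(0,q_0)$. Put $\alpha=\min\{\kappa,T/q_0\}$. Then (\ref{para}) gives $\alpha\ge1$, $T\ge\alpha q_0$ and $T\ge(\kappa-\alpha)(1-q_0)$. The square bracket in $\psi$ is nonnegative and $\hat m\ge|\nu|$. By (\ref{red}), the excess of $\epsilon_2-Ts_2$ over its paramagnetic value is therefore at least
\be
\alpha\,\psi(\hat m,q;q_0)+(\kappa-\alpha)\,\psi(|\nu|,1-q;1-q_0)\ge0 .
\ee
A vanishing excess requires $q=q_0$ and $\hat m=0$, and then also $m_A=m_B=0$. In both ensembles the paramagnet is thus the unique equilibrium state precisely in the region (\ref{para}), and its whole boundary is continuous.

The ferromagnetic and antiquadrupolar critical lines meet at $T=q_0=1-1/\kappa$, where $\ell=\ln[2/(\kappa-1)]$. Because the minimizer there is unique, a Landau expansion determines the nearby diagram. Let $m=(m_A+m_B)/2$, $X_1=m^2/q_0^2$, $X_2=\kappa\nu^2/q_0^2$ and $d=q/q_0-1$. Minimization gives $(m_A-m_B)/2=m\nu/2q_0$ to leading order. The leading part of $\epsilon_2-Ts_2$ is then
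\be
\frac{q_0^2}{48\kappa}\big[(4\kappa-3)X_1^2+6\kappa X_1X_2+\kappa^2X_2^2\big]+\kappa q_0^2\Big[d-\frac{X_1-(\kappa-2)X_2}{4\kappa}\Big]^2,
\ee
and the entropy changes by $q_0[\ell d-(X_1+X_2)/2]$. In the canonical ensemble the last square vanishes. At fixed entropy and $\kappa\ne3$ one has instead $d=(X_1+X_2)/2\ell$, which adds
\be
\frac3{\ell^2}(a_1X_1+a_2X_2)^2,\qquad a_1=2\kappa-\ell,\quad a_2=2\kappa+(\kappa-2)\ell,
\ee
to the first bracket.

Both quadratic forms are positive on the quadrant $X_1,X_2\ge0$, away from the origin. Near the meeting point, the coefficients of $m^2$ and $\nu^2$ are local coordinates of either phase diagram. By the standard criterion~\cite{Liu}, the point is bicritical if the form has negative determinant. If the determinant is positive, the point is tetracritical, with an intervening ferrimagnetic phase. The canonical determinant is $4\kappa^2(\kappa-3)$, in accordance with Ref.~\cite{Hoston}. The microcanonical one is $4D/\ell^2$, with
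\be
D=3\kappa(\kappa-3)(\kappa^2+\kappa-2\ell)+[4(\kappa-1)^3-5]\,\ell^2 .
\ee

For $1<\kappa<2$, $D$ is a quadratic in $\ell$ with negative leading coefficient and discriminant $-48\kappa^5(2-\kappa)(3-\kappa)$, so $D<0$. For $2\le\kappa<3$ we have $0<\ell\le(3-\kappa)/(\kappa-1)\le1$. The first term is then at most $-24(3-\kappa)$ and the second at most $4(3-\kappa)$, so again $D<0$. For $\kappa>3$ we have $\ell<0$, and both terms are positive. In contrast with the fourth order point, this change of topology occurs at the same coupling, $K=-3$, in the two ensembles.

For $1<\kappa<3$ a canonical first order line leaves the bicritical point. To leading order its two phases have $\omega X_1=\kappa X_2$, with $\omega=\sqrt{4\kappa-3}$. Their entropy difference is proportional to
\be
\omega a_2-\kappa a_1=2\kappa(\omega-\kappa)+\ell\,[\kappa+\omega(\kappa-2)] .
\ee
This is positive, since $\ell>0$, $\omega^2-\kappa^2=(\kappa-1)(3-\kappa)$ and $\kappa^2-\omega^2(\kappa-2)^2=4(\kappa-1)^2(3-\kappa)$. The transition has a latent heat, and the microcanonical states at intermediate energies have no canonical counterpart. This proves statement (iii).

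\section{Conclusions}
\label{con}

At fixed entropy, the microcanonical problem of the BEG model becomes a double tangent construction in one variable, and every double tangent can be traced to a single curve in the $(m,q)$ plane or to the saturated states. This determines the phase diagram for all $K<0$. It shows that the topologies organized by the fourth order point persist over the whole range $-1<K<0$. The difference between the ensembles at the terminal point is measured by the single term $r\delta^2/y$, which vanishes at exactly one coupling.

The equivalence of ensembles for $K<-1$ depends on the absence of sublattices. With two sublattices it holds at $K=-1$ and fails on both sides of this value. For $K<-1$ we have not determined the boundaries between the ordered phases far from the multicritical point, nor treated that point at $K=-3$. Whether equivalence is restored at sufficiently negative $K$ remains open.

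\end{document}
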